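\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\sys}{\mathrm{sys}}
\numberwithin{equation}{section}
\title[Model surfaces for symplectic stabilization]{Model surfaces for the
stabilization of symplectic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We answer a question of Auroux about the complex surfaces needed to
stabilize symplectic 4-manifolds. Two integral symplectic 4-manifolds with
the same characteristic numbers become deformation equivalent after blow-ups
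and symplectic sums with the single surface $\CP^1\times\CP^1$. However, the
curves along which one sums cannot be taken from a finite list, even for
simply connected manifolds, and for certain ball quotients their genus must
grow like a power of the Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Donaldson \cite{Do2}, a closed symplectic 4-manifold
$(X,\omega)$ with integral symplectic class can be described by a
factorization in a mapping class group. Such factorizations can be
classified after stabilization, and this leads to a symplectic counterpart
of Wall's theorem \cite{Wa} on connected sums with $S^2\times S^2$. We
call $c_1^2$, $c_2$, $c_1\cdot[\omega]$ and $[\omega]^2$ the
{\it characteristic numbers} of $(X,\omega)$.

\begin{theorem}[\cite{Au2}]
There exist Lefschetz fibrations $X_g^0\to S^2$, one for each genus $g$,
such that any two closed integral symplectic $4$-manifolds with the same
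characteristic numbers become symplectomorphic after blow-ups and symplectic
sums with $X_g^0$, for a suitable value of $g$.
\end{theorem}

The manifolds $X_g^0$ form an infinite list, and they are defined by their
monodromy rather than as complex surfaces. In Wall's theorem, on the other
hand, one very simple summand serves in all cases. Auroux asked whether the
summands can be taken to be complex projective surfaces, ``chosen among a
finite collection of model surfaces'' \cite[Question 2.5]{Au1}.

A symplectic sum involves both a surface and a curve inside it. We will
show that the answer depends on whether the finite collection is meant to
prescribe the curves. If it is not, and if blow-ups are allowed as in
Theorem 1.1, then Wall's summand is again sufficient. Let
$Q=\CP^1\times\CP^1$, and let $C_g\subset Q$ be a smooth curve of bidegree
$(2,g+1)$, which has genus $g$.

\begin{theorem}
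Let $X_1$ and $X_2$ be closed integral symplectic $4$-manifolds with the
same characteristic numbers. Then, for a suitable value of $g$, they become
deformation equivalent after the same number of blow-ups and the same number
of symplectic sums with $Q$ along $C_g$.
\end{theorem}

The proof, given in \S 3, is a short deduction from the main theorem of
\cite{Au2}. It provides deformation equivalent forms; we make no attempt to
match their cohomology classes.

If the curves are prescribed as well, the answer is negative. In fact no
bound on their genus is possible, even if arbitrary symplectic manifolds are
admitted as summands. The following result is proved in \S 5:

\begin{theorem}
There exist $\epsilon>0$ and pairs $X_1,X_2$ of compact quotients of the
complex $2$-ball with the same characteristic numbers $(3c,c,-3c,3c)$,
where $c$ is arbitrarily large, such that:

$(i)$ $\pi_1(X_1)$ and $\pi_1(X_2)$ are not isomorphic, and neither group is
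changed by any sequence of blow-ups, deformations, and sums with arbitrary
closed symplectic $4$-manifolds along surfaces of genus at most $c^\epsilon$;

$(ii)$ $X_1$ and $X_2$ become deformation equivalent after blow-ups and sums
with $Q$ along curves of genus $18c+1$.
\end{theorem}

The failure of finite lists is not only a matter of fundamental groups, as
we will see in \S 6:

\begin{theorem}
Let $\mathcal M$ be a finite list of pairs $(Y,S)$, where $S$ is a symplectic
surface in a closed symplectic $4$-manifold $Y$.

$(i)$ There exist two homeomorphic simply connected projective surfaces, with
integral K\"ahler forms and the same characteristic numbers, which cannot be
made orientedly diffeomorphic by blow-ups and sums with members of
$\mathcal M$.

$(ii)$ There exists an integral symplectic $4$-manifold which cannot be made
K\"ahler by these operations.
\end{theorem}

Both negative results rely on a dichotomy established in \S 4. When
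$b_2^+\ge 2$, a symplectic surface either meets all exceptional classes
non-negatively, or it is a sphere contained in a blown-up ball. Sums along
surfaces of the second kind amount to blowing up and down. So it is enough to
find manifolds none of whose blow-ups contains a surface of the first kind
that is available for summing.

The closest earlier results on the effect of a sum are the minimality
theorems of Usher \cite{Us} and Dorfmeister \cite{Df}; sums along spheres
were already analyzed by Gompf \cite{Go}. The proof of the dichotomy is in the
spirit of McDuff and Opshtein's study of non-generic holomorphic curves
\cite{MO}. The relation between genus and systole used in \S 5 follows
Belolipetsky \cite{Be}, and the surfaces in Theorem 1.4\,(i) are instances of
a construction of Catanese \cite{Ca2}. Auroux's companion question on
Luttinger surgery \cite[Question 2.6]{Au1} has recently been treated by Iida
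\cite{Ii} by means of the Kodaira dimension, an invariant which symplectic
sums do not preserve.

In our examples the characteristic numbers grow with the list of models. The
following intermediate problem is therefore left open.

\begin{question}
Is there a sufficient finite list of pairs $(Y,S)$ which is allowed to depend
on the characteristic numbers, but on nothing else?
\end{question}

\section{Symplectic sums and exceptional classes}

Unless otherwise stated, manifolds and surfaces are closed, connected and
oriented, and diffeomorphisms preserve orientations. We write $K=-c_1$ for
the canonical class. Two symplectic manifolds are {\it deformation
equivalent} if their forms can be joined by a path of symplectic forms after
applying a diffeomorphism.

A {\it model} is a pair $(Y,S)$ consisting of a symplectic 4-manifold and an
embedded symplectic surface. Let $\Sigma$ be a symplectic surface in a
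symplectic 4-manifold $M$, with the same genus as $S$ and with
$\Sigma\cdot\Sigma=-S\cdot S$. Rescale the form on $Y$ so that the two
surfaces have the same area. The {\it sum} of $M$ with $(Y,S)$ along $\Sigma$
is obtained by deleting small tubular neighborhoods of $\Sigma$ and $S$ and
identifying the two boundary circle bundles \cite{Go}. The identification may
cover any diffeomorphism $\Sigma\to S$. The sum is symplectic, and the form
of $M$ is not modified away from $\Sigma$. Blowing down is the special case
where $S$ is a line in $\CP^2$.

\begin{definition}
A {\em stabilization} of $M$ by a class of models $\mathcal M$ is the result
of a finite sequence of symplectic blow-ups and sums with members of
$\mathcal M$. Two smooth $4$-manifolds $M$ and $M'$ are {\em blow-up
equivalent} if $M\#a\,\CPb$ is diffeomorphic to $M'\#b\,\CPb$ for some
$a,b\ge 0$.
\end{definition}

Blow-up equivalence preserves $\pi_1$ and $b_2^+$. We now collect the known
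results that will be needed. The first one is Lemma 5.1 of \cite{Go} in the
smooth category, and Proposition 1.6 of \cite{MS} in the symplectic category.

\begin{lemma}[Gompf, McDuff--Symington]
Assume that $\Sigma\subset M$ and $S\subset Y$ have the same genus and that
$\Sigma\cdot\Sigma+S\cdot S=1$. One can form a sum after blowing up either a
point of $\Sigma$ or a point of $S$. For corresponding gluing maps, the two
results are diffeomorphic, and in the symplectic case they are deformation
equivalent.
\end{lemma}

\begin{theorem}[McDuff \cite{M1}]
Let $(Y,S)$ be a model in which $S$ is a sphere of positive square. Then
$(Y,S)$ is obtained, by blowing up points away from $S$, from one of the
following: an $S^2$-bundle over $S^2$ with a section, $\CP^2$ with a line, or
$\CP^2$ with a conic.
\end{theorem}

A class in $H_2(M,\Z)$ is {\it exceptional} if it is represented by an
embedded symplectic sphere of square $-1$. Such a class $E$ satisfies
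$K\cdot E=-1$ and $\omega(E)>0$.

\begin{theorem}[McDuff, Taubes, Li]
Let $(M,\omega)$ be a symplectic $4$-manifold with $b_2^+\ge 2$, and let $J$
be any compatible almost complex structure.

$(i)$ Distinct exceptional classes are orthogonal.

$(ii)$ The class of a smoothly embedded sphere of square $-1$ is exceptional
up to sign.

$(iii)$ Every exceptional class is a sum of classes of simple $J$-holomorphic
spheres, with repetitions allowed.

$(iv)$ The Poincar\'e dual of $K$ is a possibly empty sum of classes of
irreducible $J$-holomorphic curves, with repetitions allowed.
\end{theorem}

See \cite{M2} for (i), \cite{Ta,Li} for (ii), \cite{M1,We} for (iii), and
\cite{Ta} for (iv). By (i) there are only finitely many exceptional classes
$E_1,\dots,E_r$. We denote their span by $\Lambda(M)$. This lattice is
unimodular, so $H_2(M,\Z)=\Lambda(M)\oplus\Lambda(M)^\perp$.

\section{Stabilization by the quadric}

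Fix $g\ge 3$, and let $\Map_g$ be the mapping class group of a surface of
genus $g$. A {\it factorization} is a word in positive Dehn twists. We write
$F\sim F'$ for Hurwitz equivalence, and $(F)_\phi$ for the word obtained by
conjugating every factor of $F$ by $\phi\in\Map_g$.

Recall the following facts (see \cite{GS} and Chapter 3 of \cite{We}).
Isomorphism classes of genus $g$ Lefschetz fibrations over $S^2$ correspond
to factorizations of the identity, up to Hurwitz equivalence and simultaneous
conjugation. The total space carries symplectic forms compatible with the
fibration, and any two of them are deformation equivalent. The sum of two
fibrations with factorizations $F$ and $P$ along regular fibers can be
performed so as to yield a compatible form on the fibration with
factorization $F\cdot(P)_\phi$, for any prescribed $\phi$.

The next two statements are Theorem 2 of \cite{Au2}, in the case of
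irreducible fibers, and Lemma 6 of the same paper.

\begin{theorem}[Auroux]
There exists a factorization $F_0$ of the identity, whose factors are twists
along non-separating curves and generate $\Map_g$, with the following
property. Let $F_1,F_2$ be the factorizations of two genus $g$ Lefschetz
fibrations with irreducible fibers. Assume that their total spaces have the
same Euler characteristic and signature, and that they admit sections with
the same square. Then $F_1\cdot F_0^n$ and $F_2\cdot F_0^n$ define isomorphic
fibrations for all large $n$.
\end{theorem}

\begin{lemma}
Let $H$ be a factorization of the identity. Then $H$ is Hurwitz equivalent to
each of its cyclic permutations, and $F\cdot H\sim H\cdot F$ for every
factorization $F$. If the factors of $H$ generate $\Map_g$, then
$H\sim(H)_\phi$ for every $\phi\in\Map_g$.
\end{lemma}

The particular choice of $F_0$ turns out to be irrelevant, because of an
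absorption argument of the kind used in \cite{KK,Au2}:

\begin{lemma}
Let $H$ be a factorization of the identity whose factors generate $\Map_g$
and include a non-separating twist. For any non-separating twists
$t_1,\dots,t_m$ there exists a factorization $R$ such that
$H^m\sim t_1\cdots t_m\cdot R$.
\end{lemma}

\proof Non-separating twists are mutually conjugate, so Lemma 3.2 provides
factorizations $H_j$ such that $H\sim t_j\cdot H_j$. Assume by induction that
$H^{j-1}\sim t_1\cdots t_{j-1}\cdot R'$. Then
$$H^j\sim t_1\cdots t_{j-1}\cdot R'\cdot H\sim
t_1\cdots t_{j-1}\cdot H\cdot R'\sim t_1\cdots t_j\cdot H_j\cdot R',$$
which completes the induction.
\endproof

\begin{proposition}
Let $X_1,X_2$ be symplectic $4$-manifolds with the same $c_1^2$ and $c_2$.
Assume that they carry symplectic Lefschetz pencils of genus $g\ge 3$, with
irreducible fibers and with the same non-zero number of base points. Then
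$X_1$ and $X_2$ have deformation equivalent stabilizations by $(Q,C_g)$,
involving the same numbers of blow-ups and of sums.
\end{proposition}

\proof Blowing up the base points gives Lefschetz fibrations $\hat X_1$ and
$\hat X_2$ with compatible forms and with sections of square $-1$. Let $F_1$
and $F_2$ be their factorizations. By Theorem 3.1 and the last assertion of
Lemma 3.2, we have $F_1\cdot F_0^n\sim F_2\cdot F_0^n$ for some $n\ge 1$.

Let $\hat Q$ be the blow-up of $Q$ at the $4g+4$ base points of a generic
pencil containing $C_g$, and let $P$ be the factorization of the resulting
fibration. There are singular fibers, since $\hat Q$ has Euler
characteristic $4g+8\neq 4-4g$. They are irreducible, since two non-zero
effective classes on $Q$ which add up to $(2,g+1)$ have intersection number
at least $2$. So the factors of $P$ are non-separating twists.

Choose $\phi_0,\dots,\phi_{2g}\in\Map_g$ which conjugate the first factor of
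$P$ to the $2g+1$ Humphries generators, and set
$H=(P)_{\phi_0}\cdots(P)_{\phi_{2g}}$. Lemma 3.3 applies to $H$, and gives
$H^m\sim F_0^n\cdot R$ for some $m$ and $R$. Therefore
$$F_1\cdot H^m\sim F_1\cdot F_0^n\cdot R\sim F_2\cdot F_0^n\cdot R\sim
F_2\cdot H^m.$$
The fibration with factorization $F_i\cdot H^m$ is a sum of $\hat X_i$ with
$(2g+1)m$ copies of $\hat Q$ along disjoint regular fibers. Since the two
fibrations are isomorphic, these two sums are deformation equivalent.

Finally, $\hat Q$ together with its fiber is obtained from $(Q,C_g)$ by
blowing up $4g+4$ points of $C_g$. By Lemma 2.2, applied to one summand at a
time, all these blow-ups can be transferred to the corresponding fibers of
$\hat X_i$ without changing the deformation class. The result is a
stabilization of $X_i$ by $(Q,C_g)$.
\endproof

\proof[Proof of Theorem 1.2]
As in the proof of Corollary 3 of \cite{Au2}, the manifolds $X_1$ and $X_2$
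carry Donaldson pencils of the same large degree $d$ with irreducible fibers.
Each of them has $d^2[\omega]^2$ base points, and its genus is given by
$2g-2=d^2[\omega]^2-d\,c_1\cdot[\omega]$. Hence Proposition 3.4 applies.
\endproof

\section{Standard spheres}

Throughout this section $(M,\omega)$ is a symplectic 4-manifold with
$b_2^+\ge 2$, and $E_1,\dots,E_r$ are its exceptional classes. For $n\ge 1$,
let $(P_n,\Sigma_n)$ be the smooth pair obtained from $\CPb$ and a projective
line by blowing up $n-1$ points of the line. Thus $P_n=n\,\CPb$, and
$\Sigma_n$ is a sphere of square $-n$.

\begin{definition}
A symplectic surface $\Sigma\subset M$ is {\em standard} if it has a compact
neighborhood $U$ with the following two properties. First, $(U,\Sigma)$ is
diffeomorphic to $(P_n-B,\Sigma_n)$ for some $n$, where $B$ is an open ball
disjoint from $\Sigma_n$. Secondly, every exceptional class either lies in
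$H_2(U,\Z)$ modulo torsion, or is represented by an embedded sphere disjoint
from $U$.
\end{definition}

\begin{lemma}
Let $\Sigma\subset M$ be a symplectic surface. Then either $\Sigma$ is
standard, or $\Sigma\cdot E_i\ge 0$ for all $i$.
\end{lemma}

\proof Choose a compatible almost complex structure $J$ which makes $\Sigma$
holomorphic and is generic in $M-\Sigma$. Let $C$ be a simple $J$-holomorphic
sphere whose image is not $\Sigma$. It has an injective point outside
$\Sigma$, so it is Fredholm regular. Its index $-2K\cdot C-2$ is therefore
non-negative, i.e.\ $K\cdot C\le -1$. If we had $C\cdot C\ge 0$, then
Theorem 2.4\,(iv) and positivity of intersections would give
$K\cdot C\ge 0$. Hence $C\cdot C\le -1$. The adjunction formula
$C\cdot C+K\cdot C=2\delta-2$, where $\delta\ge 0$ counts singular points,
now shows that $C$ is embedded and has square $-1$. So $[C]$ is one of the
$E_l$.

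By Theorem 2.4\,(iii), for every $i$ we can therefore write
\begin{equation}
E_i=m_i[\Sigma]+\sum_l b_{il}E_l,\qquad m_i,\,b_{il}\ge 0.
\end{equation}
Here $m_i>0$ only if $\Sigma$ is a sphere, and $b_{il}>0$ only if $E_l$ is
represented by an embedded $J$-holomorphic sphere $e_l\neq\Sigma$. If
$m_i=0$, then $b_{ii}=1$ because the $E_l$ are linearly independent. In that
case $e_i$ exists, and $\Sigma\cdot E_i\ge 0$.

Assume now that $\Sigma\cdot E_i<0$ for some $i$. Then $m_i>0$, so $\Sigma$ is
a sphere, and modulo torsion $[\Sigma]=\sum c_lE_l$ with
$c_l=-\Sigma\cdot E_l\in\Z$. The adjunction formula for $\Sigma$ reads
$\sum c_l(c_l+1)=2$. Hence there is one index $j$ with $c_j\in\{1,-2\}$, and
all the other $c_l$ belong to $\{0,-1\}$. Since $\Sigma$ and the $E_l$ have
positive area, we must have $c_j=1$. Thus, modulo torsion,
$$[\Sigma]=E_j-\sum_{l\in I}E_l$$
for some set of indices $I\not\ni j$.

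For any $i\neq j$, the coefficient of $E_j$ in (4.1) gives $m_i+b_{ij}=0$.
So $m_i=0$, and $e_i$ exists. By positivity of intersections the spheres
$e_i$, $i\neq j$, are mutually disjoint. Those with $i\in I$ meet $\Sigma$
transversely in one point, and the others are disjoint from $\Sigma$.

Let $U$ be a thin regular neighborhood of $\Sigma\cup\bigcup_{i\in I}e_i$.
Blowing down the $e_i$, $i\in I$, turns $U$ into the disk bundle of Euler
number $-1$ over the image of $\Sigma$. So $(U,\Sigma)$ is diffeomorphic to
$(P_n-B,\Sigma_n)$ with $n=|I|+1$. The classes $E_j$ and $E_i$, $i\in I$, lie
in $H_2(U,\Z)$ modulo torsion, and the remaining $e_i$ avoid $U$. Therefore
$\Sigma$ is standard.
\endproof

\begin{lemma}
Let $M'$ be the sum of $M$ with any model $(Y,S)$ along a standard surface
$\Sigma$. Then $M'$ is blow-up equivalent to $M$. Moreover
$\Lambda(M')^\perp$ is identified with a subgroup of $\Lambda(M)^\perp$, on
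which the symplectic classes of $M$ and $M'$ agree, and so do their canonical
classes.
\end{lemma}

\proof Let $U$ and $n$ be as in Definition 4.1. We have $M=M_0\#P_n$ for some
smooth manifold $M_0$, and $M'=M_0\#P'$, where $P'$ is the smooth sum of
$(P_n,\Sigma_n)$ and $(Y,S)$. We claim that $P'=n'\,\CPb$ for some $n'\ge 0$.

The sphere $S$ has square $n>0$, so Theorem 2.3 applies. Each blow-up of $Y$
away from $S$ adds a copy of $\CPb$ to $P'$, which leaves three cases to
consider. If $S$ is a section of an $S^2$-bundle, the complement of its
tubular neighborhood is a disk bundle of Euler number $-n$. The gluing map
extends over this bundle, and $P'=P_n$. If $S$ is a line in $\CP^2$, then
$n=1$ and $P'=S^4$. If $S$ is a conic in $\CP^2$, then $n=4$. By Lemma 2.2,
$P'$ is then the sum of $(P_3,\Sigma_3)$ with the blow-up of $\CP^2$ at a
point of the conic. The proper transform of the conic is a section of the
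ruling of this blow-up, so $P'=P_3$ by the first case. This proves the claim,
and the blow-up equivalence follows.

In particular $b_2^+(M')\ge 2$. Let $A\in\Lambda(M')^\perp$. By
Theorem 2.4\,(ii), $A$ is orthogonal to all smoothly embedded spheres of
square $-1$ in $M'$. Such spheres span $H_2(P',\Z)$, so $A$ belongs to
$H_2(M-U,\Z)$. It is then orthogonal to $H_2(U,\Z)$. It is also orthogonal to
the exceptional classes of $M$ represented by spheres disjoint from $U$,
since these spheres persist in $M'$. Hence $A\in\Lambda(M)^\perp$. The last
assertion holds because the sum does not modify the form on $M-U$.
\endproof

\section{Ball quotients}

In this section we prove Theorem 1.3. The obstruction is the following:

\begin{proposition}
Let $X$ be a $4$-manifold with $b_2^+\ge 2$, such that every map from a
surface of genus at most $h$ to $X$ is null-homologous. Let $M$ be a
symplectic manifold which is blow-up equivalent to $X$. Then any sum of $M$
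with a model along a surface $\Sigma$ of genus at most $h$ is again blow-up
equivalent to $X$.
\end{proposition}

\proof Blowing up $M$ away from $\Sigma$ commutes with the sum, so we can
assume that $M$ is diffeomorphic to $X\#b\,\CPb$. The image of $[\Sigma]$
under the collapsing map $M\to X$ is zero. Hence $[\Sigma]$ lies in the
homology of $b\,\CPb$, which is contained in $\Lambda(M)$ by
Theorem 2.4\,(ii). So $[\Sigma]=-\sum(\Sigma\cdot E_i)\,E_i$. Since $\Sigma$
has positive area, one of the numbers $\Sigma\cdot E_i$ is negative. By
Lemma 4.2 the surface $\Sigma$ is standard, and Lemma 4.3 gives the result.
\endproof

The hypothesis on $M$ only involves its smooth structure. So the proposition
can be applied repeatedly, with blow-ups and changes of the symplectic form
in between.

Denote by $\sys(X)$ the length of the shortest non-contractible loop in a
Riemannian manifold $X$. The following lemma is a homological version of an
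estimate in \cite{Be}.

\begin{lemma}
There exists a constant $C_0$ with the following property. Let $X$ have
sectional curvature at most $-1$, and assume that a surface of genus $g$ maps
to $X$ with non-zero homology class. Then $g\ge 2$ and
$\sys(X)\le C_0\log g$.
\end{lemma}

\proof It suffices to consider a map $f:\Sigma\to X$ with non-zero class for
which $g$ is minimal. Since $\pi_2(X)=0$, we have $g\ge 1$. No essential
simple loop of $\Sigma$ has contractible image: otherwise surgery along it
would produce one or two surfaces of smaller genus with the same total class.
Abelian subgroups of $\pi_1(X)$ are trivial or infinite cyclic, so this also
excludes $g=1$.

Triangulate $\Sigma$ with one vertex and $4g-2$ triangles. Homotope $f$ so
that the edges become geodesic and each triangle becomes a geodesic cone.
Such a cone has area at most $\pi$. After smoothing, we can therefore assume
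that $f$ is smooth and has area less than $4\pi g$. Adding a small Riemannian
metric to the pull-back of the metric of $X$, we obtain a metric on $\Sigma$
of area at most $4\pi g$ for which $f$ does not increase lengths. A shortest
non-contractible loop for this metric is simple, so $\sys(\Sigma)\ge\sys(X)$.
We conclude by Gromov's inequality \cite[\S 2.C]{Gr}, which states that
$\sys(\Sigma)^2\le C_1\,g^{-1}(\log g)^2\,\mathrm{area}(\Sigma)$ for a
universal constant $C_1$.
\endproof

We give the complex 2-ball $\mathbb B$ its invariant metric with sectional
curvature in $[-4,-1]$. A smooth compact quotient $X$ of $\mathbb B$ is a
projective surface with ample canonical class and $c_1^2=3c_2$. We equip it
with a K\"ahler form in the class $K$, so that its characteristic numbers are
$(3c,c,-3c,3c)$ with $c=c_2(X)$.

\begin{lemma}
There exist constants $a,B>0$ such that, for every large integer $q$, there
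are two smooth compact ball quotients $X_1,X_2$ with $b_2^+\ge 2$ and
non-isomorphic fundamental groups, satisfying
$$c_2(X_1)=c_2(X_2)\le q^B,\qquad \sys(X_i)\ge a\log q.$$
\end{lemma}

\proof By a theorem of Kazhdan \cite{Ka}, there is a torsion-free cocompact
arithmetic lattice $\Gamma\subset PU(2,1)$ with $b_1>0$. As $b_1$ is even, we
have $b_1\ge 2$. Passing to a subgroup of finite index, we can assume that
$\Gamma$ embeds in some $GL_m(\Z)$. Let $\Gamma(q)$ be the kernel of reduction
mod $q$, and let $X(q)=\mathbb B/\Gamma(q)$. The index of $\Gamma(q)$ is at
most $q^{m^2}$.

A non-trivial element of $\Gamma(q)$ has a matrix entry of absolute value at
least $q-1$. So its word length in $\Gamma$ is bounded below by a positive
multiple of $\log(q-1)$. On the other hand, since $\Gamma$ is cocompact, an
element with translation length $s$ is conjugate in $\Gamma$ to one of word
length $O(s+1)$. As $\Gamma(q)$ is normal, there is $a>0$ such that
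$\sys(X(q))\ge a\log q$ for large $q$. Moreover $X(q)$ contains an embedded
ball of radius $\frac12\sys(X(q))$, and the volume of balls grows
exponentially. So there is $a'$ such that $\sys(X(q))\le a'\log q$ for large
$q$.

Fix an integer $l>a'/a$, and let $X_1=X(q^l)$. This is a covering of $X(q)$,
of some degree $d$, with $\sys(X_1)>\sys(X(q))$. Since $b_1(X(q))\ge 2$, there
is a surjection $\Gamma(q)\to\Z$ which vanishes on a shortest closed geodesic.
Let $X_2$ be the associated cyclic covering of $X(q)$ of degree $d$. The
geodesic lifts to $X_2$, so $\sys(X_2)=\sys(X(q))$.

Thus $X_1$ and $X_2$ are not isometric, and by Mostow rigidity their
fundamental groups are not isomorphic. They have the same Euler
characteristic, which is at most $q^{lm^2}c_2(\mathbb B/\Gamma)$. Finally,
$\chi(\mathcal O_{X_i})\ge 1$ and $b_1(X_i)\ge 2$ imply that
$p_g(X_i)\ge 1$, hence $b_2^+(X_i)\ge 3$.
\endproof

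\proof[Proof of Theorem 1.3]
Let $X_1,X_2$ be given by Lemma 5.3, and let $c=c_2(X_i)$. Since the systole
tends to infinity with $q$, so do the volume and $c$. Choose
$0<\epsilon<a/(BC_0)$. By Lemma 5.2, a surface with non-zero homology class in
$X_i$ has genus at least $q^{a/C_0}>c^\epsilon$. By Proposition 5.1, the
operations listed in (i) preserve the blow-up equivalence class of $X_i$, and
hence its fundamental group. This proves (i).

For (ii), recall that $3K$ is very ample when $K$ is ample and $K^2\ge 6$
\cite{Bo}. A generic pencil in $|3K|$ on $X_i$ is then a Lefschetz pencil with
$27c$ base points, whose genus is given by $2g-2=12K^2=36c$. A reducible fiber
would have two components $D_1,D_2$ with $D_1\cdot D_2=1$. We would get
$D_j\cdot D_j=3K\cdot D_j-1\ge 2$ for $j=1,2$, contradicting the Hodge index
theorem. So all fibers are irreducible, and Proposition 3.4 applies with
$g=18c+1$.
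\endproof

\section{Manifolds with divisible canonical class}

In a simply connected manifold the argument of \S 5 is not available. However,
a finite list of models bounds the square of the summing surface as well as
its genus, and this makes it possible to use the adjunction formula instead.

\begin{definition}
Let $k\ge 1$. A symplectic $4$-manifold $(M,\omega)$ with $b_2^+\ge 2$ is
{\em $k$-divisible} if there exists $t>0$ such that
$K\cdot A=t\,\omega(A)\in k\Z$ for all $A\in\Lambda(M)^\perp$.
\end{definition}

\begin{proposition}
Let $\mathcal M_k$ be the class of all models $(Y,S)$ such that
$2g(S)-2+S\cdot S<k$. If $M$ is $k$-divisible, then every stabilization of $M$
by $\mathcal M_k$ is $k$-divisible and blow-up equivalent to $M$.
\end{proposition}

\proof It is enough to consider a single operation. If $M'$ is a blow-up of
$M$, then by Theorem 2.4\,(ii) the lattice $\Lambda(M')$ contains $\Lambda(M)$
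and the new exceptional class. So $\Lambda(M')^\perp\subset\Lambda(M)^\perp$,
and the symplectic and canonical classes are unchanged on this subgroup.

Next, let $M'$ be the sum of $M$ with $(Y,S)\in\mathcal M_k$ along $\Sigma$.
By adjunction,
\begin{equation}
K\cdot\Sigma=2g(\Sigma)-2-\Sigma\cdot\Sigma=2g(S)-2+S\cdot S<k.
\end{equation}
Assume that $\Sigma$ is not standard. By Lemma 4.2 we can write
$[\Sigma]=A-\sum a_iE_i$, with $A\in\Lambda(M)^\perp$ and
$a_i=\Sigma\cdot E_i\ge 0$. Then
$\omega(A)=\omega(\Sigma)+\sum a_i\,\omega(E_i)>0$, so $K\cdot A$ is a
positive multiple of $k$. Therefore $K\cdot\Sigma=K\cdot A+\sum a_i\ge k$,
contradicting (6.1). So $\Sigma$ is standard, and the result follows from
Lemma 4.3.
\endproof

\proof[Proof of Theorem 1.4]
Choose $k\ge 1$ such that $\mathcal M\subset\mathcal M_k$.

(i) Given $a,b,c,d\ge 2$, consider the bidouble cover $\pi:X\to Q$ obtained
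by extracting square roots of two generic polynomials of bidegrees $(2a,2b)$
and $(2c,2d)$. Set $u=a+c-2$ and $v=b+d-2$. The canonical bundle
$\pi^*\mathcal O(u,v)$ is ample, and
$$K^2=8uv,\qquad
\chi(\mathcal O_X)=1+(a-1)(b-1)+(c-1)(d-1)+(u+1)(v+1).$$
Catanese has shown that $X$ is simply connected \cite{Ca1}, and that the
divisibility of $K$ in $H^2(X,\Z)$ is $\gcd(u,v)$ \cite{Ca2}.

Let $X_1$ and $X_2$ correspond respectively to
$$(a,b,c,d)=(2k+2,\,3k+1,\,2k,\,k+1)\quad\mbox{and}\quad
(k+1,\,4k+1,\,k+1,\,4k+1),$$
so that $(u,v)=(4k,4k)$ and $(2k,8k)$. Both surfaces have $K^2=128k^2$ and
$\chi(\mathcal O)=24k^2+10k+2$. Both are spin, so they are homeomorphic by
Freedman's theorem \cite{Fr}. Equipped with K\"ahler forms in the class $K$,
they have the same characteristic numbers, and they are $k$-divisible.

If they had diffeomorphic stabilizations by $\mathcal M$, then by
Proposition 6.2 they would be blow-up equivalent. However, a diffeomorphism
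between blow-ups of minimal surfaces of general type preserves, up to sign,
the pull-back of the canonical class of the minimal model \cite{FM}. This
class has divisibility $4k$ for $X_1$ and $2k$ for $X_2$, a contradiction.

(ii) Let $N$ be the Kodaira--Thurston manifold with an integral symplectic
form $\omega$. Recall that $K_N=0$, $b_1(N)=3$ and $b_2^+(N)=2$. Let $m$ be a
large multiple of $k$, and let $D\subset N$ be a Donaldson surface Poincar\'e
dual to $2m[\omega]$. Its complement carries a proper Morse function, bounded
below, with critical points of index at most $2$ \cite{Do1}.

Let $\pi:X\to N$ be a double cover branched along $D$. It has a symplectic
form in the class $\pi^*[\omega]$, its canonical class is $m\,\pi^*[\omega]$
in real cohomology, and $b_2^+(X)\ge b_2^+(N)$. So $X$ is $k$-divisible.
Lifting the Morse function shows that $X$ is obtained from a neighborhood of
the ramification surface by attaching handles of index at least $2$. Hence
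this surface carries all of $H_1(X,\Q)$, the covering involution acts
trivially on $H_1(X,\Q)$, and $b_1(X)=b_1(N)=3$. By Proposition 6.2 every
stabilization of $X$ by $\mathcal M$ has $b_1=3$, and therefore admits no
K\"ahler structure.
\endproof

\begin{thebibliography}{99}

\bibitem{Au1} D. Auroux, {\it Some open questions about symplectic
4-manifolds, singular plane curves, and braid group factorizations},
European Congress of Mathematics (Stockholm, 2004), Eur. Math. Soc., 2005,
23--40; arXiv:math/0410119.

\bibitem{Au2} D. Auroux, {\it A stable classification of Lefschetz
fibrations}, Geom. Topol. {\bf 9} (2005), 203--217.

\bibitem{Be} M. Belolipetsky, {\it On 2-systoles of hyperbolic 3-manifolds},
Geom. Funct. Anal. {\bf 23} (2013), 813--827.

\bibitem{Bo} E. Bombieri, {\it Canonical models of surfaces of general type},
Publ. Math. IH\'ES {\bf 42} (1973), 171--219.

\bibitem{Ca1} F. Catanese, {\it On the moduli spaces of surfaces of general
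type}, J. Differential Geom. {\bf 19} (1984), 483--515.

\bibitem{Ca2} F. Catanese, {\it Connected components of moduli spaces},
J. Differential Geom. {\bf 24} (1986), 395--399.

\bibitem{Do1} S.\,K. Donaldson, {\it Symplectic submanifolds and
almost-complex geometry}, J. Differential Geom. {\bf 44} (1996), 666--705.

\bibitem{Do2} S.\,K. Donaldson, {\it Lefschetz pencils on symplectic
manifolds}, J. Differential Geom. {\bf 53} (1999), 205--236.

\bibitem{Df} J.\,G. Dorfmeister, {\it Minimality of symplectic fiber sums
along spheres}, Asian J. Math. {\bf 17} (2013); arXiv:1005.0981.

\bibitem{Fr} M. Freedman, {\it The topology of four-dimensional manifolds},
J. Differential Geom. {\bf 17} (1982), 357--453.

\bibitem{FM} R. Friedman, J. Morgan, {\it Algebraic surfaces and
Seiberg--Witten invariants}, J. Algebraic Geom. {\bf 6} (1997), 445--479.

\bibitem{Go} R. Gompf, {\it A new construction of symplectic manifolds},
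Ann. of Math. {\bf 142} (1995), 527--595.

\bibitem{GS} R. Gompf, A. Stipsicz, {\it 4-manifolds and Kirby calculus},
Grad. Stud. Math. {\bf 20}, Amer. Math. Soc., 1999.

\bibitem{Gr} M. Gromov, {\it Systoles and intersystolic inequalities},
S\'emin. Congr. {\bf 1}, Soc. Math. France, 1996, 291--362.

\bibitem{Ii} N. Iida, {\it On Auroux's Luttinger-surgery uniqueness
question}, arXiv:2609.29561.

\bibitem{Ka} D. Kazhdan, {\it Some applications of the Weil representation},
J. Analyse Math. {\bf 32} (1977), 235--248.

\bibitem{KK} V. Kharlamov, Vik. Kulikov, {\it On braid monodromy
factorizations}, Izv. Math. {\bf 67} (2003), 499--534.

\bibitem{Li} T.-J. Li, {\it Smoothly embedded spheres in symplectic
4-manifolds}, Proc. Amer. Math. Soc. {\bf 127} (1999), 609--613.

\bibitem{M1} D. McDuff, {\it The structure of rational and ruled symplectic
4-manifolds}, J. Amer. Math. Soc. {\bf 3} (1990), 679--712.

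\bibitem{M2} D. McDuff, {\it Immersed spheres in symplectic 4-manifolds},
Ann. Inst. Fourier {\bf 42} (1992), 369--392.

\bibitem{MO} D. McDuff, E. Opshtein, {\it Nongeneric $J$-holomorphic curves
and singular inflation}, Algebr. Geom. Topol. {\bf 15} (2015), 231--286.

\bibitem{MS} D. McDuff, M. Symington, {\it Associativity properties of the
symplectic sum}, Math. Res. Lett. {\bf 3} (1996), 591--608.

\bibitem{Ta} C.\,H. Taubes, {\it $SW\Rightarrow Gr$: from the Seiberg--Witten
equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. {\bf 9} (1996),
845--918.

\bibitem{Us} M. Usher, {\it Minimality and symplectic sums}, Int. Math. Res.
Not. (2006); arXiv:math/0606543.

\bibitem{Wa} C.\,T.\,C. Wall, {\it On simply-connected 4-manifolds},
J. London Math. Soc. {\bf 39} (1964), 141--149.

\bibitem{We} C. Wendl, {\it Holomorphic curves in low dimensions}, Lecture
Notes in Math. {\bf 2216}, Springer, 2018.

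\end{thebibliography}

\end{document}
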